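\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\grid}{\{-\Delta,\dots,\Delta\}}

\title{The Exponent of Coresets for Integer Projective Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $(j,k)$-projective clustering, a set of points is fitted by $k$ affine subspaces of dimension $j$. When the coordinates are integers of magnitude at most $\Delta$, the problem has coresets of size polylogarithmic in $\Delta$. The best previous bound on the exponent of the logarithm is $O(jk)$, and we know of no previous lower bound on it that exceeds $1$.

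We show that the optimal exponent lies between $\lfloor g\rfloor$ and $g$, where
\[
g=k-\max\Big\{1,\frac{k-1}{j}\Big\}.
\]
This determines its integer part for all $j\ge1$ and $k\ge2$, and its exact value whenever $k\le j+1$ or $j$ divides $k-1$. In particular, the exponent is linear in $k$ for every $j\ge2$, and is at most $k-1$ however large $j$ is. For fixed $j$ and $k$, our coresets in $\R^d$ have size $d\eps^{-2}(\log d\Delta)^{g+o(1)}$, regardless of the number of points and their weights. We also show that the optimal exponent is not always an integer.

The main technical result bounds the size of a set of vectors in which each vector can be separated from all the others by $k$ slabs. It applies to the minimum of any $k$ seminorms, and so also gives smaller coresets for Gaussian mixtures of arbitrary shape.
\end{abstract}

\section{Introduction}
A coreset replaces a large input by a few weighted input points on which every candidate solution has nearly the same cost. A standard way to build one is to sample points in proportion to their \emph{sensitivity}, the largest share of the cost that they can carry~\cite{LS10,FL11}. Braverman, Feldman, Lang, Statman and Zhou~\cite{BFLSZ16} showed that the number of samples can be near-linear in the total sensitivity. What remains, for each problem, is to find out how large the total sensitivity can be.

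Their main family of applications is $(j,k)$-projective clustering. A solution consists of $k$ affine subspaces, or \emph{flats}, of dimension $j$, and each point pays the $z$-th power of its distance to the nearest flat. The case $j=0$ contains $k$-median and $k$-means, and the case $k=1$ is subspace approximation. In both cases the total sensitivity is bounded independently of the input~\cite{LS10,VX12b}.

Much less is known once $j,k\ge2$. Har-Peled~\cite{Har04} showed that covering real points in $\R^3$ by two slabs admits no small coreset. It is therefore customary to assume that the $n$ input points lie in $\grid^d$, usually with $\Delta=n^{O(1)}$. Under this assumption, Edwards and Varadarajan~\cite{EV05} constructed polylogarithmic coresets for the maximum distance. Varadarajan and Xiao deduced that the total sensitivity is polylogarithmic~\cite{VX12a}, and then made the exponent a function of $j$ and $k$ alone~\cite{VX12b}. The sampling bound of~\cite{BFLSZ16} transfers that exponent to coresets without doubling it. The best bound stated for it is $O(jk)$, by Tukan, Wu, Zhou, Braverman and Feldman~\cite{TWZBF22}. In the other direction, the total sensitivity can be $\Omega(\log n)$ for two lines~\cite{VX12b}, and there are lower bounds of about $jk/\eps^2$ bits~\cite{LWW19}. These results leave open whether the exponent has to grow with $j$, with $k$, with both, or with neither.

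\subsection{Our Contributions}
Throughout, $j\ge1$, $k\ge2$ and $z>0$ are fixed, and
\[
g=g(j,k)=k-\max\Big\{1,\frac{k-1}{j}\Big\}.
\]

\begin{theorem}\label{thm:main}
Fix $\delta>0$. For $(j,k)$-projective clustering, every weighted set in $\grid^d$ has total sensitivity $O(\log^{g+\delta}(d\Delta))$. For every $\eps\in(0,1)$ it has an $\eps$-coreset of size
\[
O\Big(\frac{d}{\eps^2}\log^{g+\delta}(d\Delta)\Big).
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
For every $d\ge j+1$ and every sufficiently large $\Delta$, there is an unweighted multiset of $n=\Delta^{\Theta(1)}$ points in $\grid^d$ for which both the total sensitivity and the size of every $\frac12$-coreset are
\[
\Omega\big((\log\Delta/\log\log\Delta)^{\lfloor g\rfloor}\big).
\]
For $(j,k)=(3,5)$, the exponent $\lfloor g\rfloor=3$ can be replaced by $7/2$.
\end{theorem}

Thus, for fixed $d>j$ and $\eps\le\frac12$, the worst-case coreset size is $(\log\Delta)^{g\pm o(1)}$ whenever $g$ is an integer. In the remaining cases we locate the exponent in an interval of length less than one, but do not determine it. The case $(3,5)$ shows that the gap cannot be closed by rounding the upper bound down. Figure~\ref{fig:results} lists some consequences. The constants in Theorem~\ref{thm:main} grow very quickly with $j$, $k$ and $1/\delta$, and we make no claim of optimality in $d$ or $\eps$.

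\begin{figure}[htb]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}\hline
Problem & Previous upper bound & Theorem~\ref{thm:main} & Theorem~\ref{thm:lower}\\\hline
Two flats of any dimension & $O(j)$ \cite{TWZBF22} & $1$ & $1$\\\hline
$k\le j+1$ & $O(jk)$ \cite{TWZBF22} & $k-1$ & $k-1$\\\hline
$k\ge3$ planes ($j=2$) & $O(k)$ \cite{TWZBF22} & $(k+1)/2$ & $\lceil k/2\rceil$\\\hline
$k>j+1$ & $O(jk)$ \cite{TWZBF22} & $k-\frac{k-1}{j}$ & $k-\lceil\frac{k-1}{j}\rceil$\\\hline
$j=3$, $k=5$ & unspecified constant & $11/3$ & $7/2$\\\hline
\end{tabular}
\caption{The exponent of $\log\Delta$ in the coreset size, up to $o(1)$. For $j=1$ we recover the exponent $1$ that is known for $k$-line clustering in terms of $\log n$~\cite{VX12a,VX12b}.}
\label{fig:results}
\end{figure}

The proof reduces total sensitivity to an extremal question in $\R^{j+1}$. Suppose that each vector $p$ of a set has $k$ linear forms that equal $1$ at $p$, and that every other vector makes one of these forms small. How large can the set be? In the simplest case, the $i$-th form is always a multiple of the $i$-th coordinate. The logarithms of the coordinates then form an antichain in a cube of side $O(\log\Delta)$, and an antichain has one dimension less than the cube.

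In general the forms vary with $p$. The constructions of~\cite{EV05,TWZBF22} identify a flat one dimension at a time and lose logarithmic factors at each step. We prove a dichotomy instead. Either the forms can be moved into a simpler subspace on a constant fraction of the set, which can happen only a bounded number of times, or the set looks like an antichain at a coarse scale. In the second case we zoom into a heavy box of the antichain. This shrinks a \emph{width} attached to each of the participating indices $i\in[k]$. The widths start at $O(\log\Delta)$ and survive the changes of subspace up to constant factors, so each index costs one logarithm over the whole process. Every zoom also saves one dimension out of at most $j+1$. These savings account for the difference between $k$ and $g$.

\paragraph{Applications.}
Section~\ref{sec:app} gives a near-linear time streaming construction for $z\in\{1,2\}$, removes the factor $d$ for $z=2$ by allowing points outside the input, and treats Gaussian mixtures. The lower bounds are in Section~\ref{sec:lower}.

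\subsection{Preliminaries}
We write $[n]=\{1,\dots,n\}$ and $D=j+1$. Logarithms are natural, $\Delta\ge3$, and $d>j$. Hidden constants depend only on $j,k,z,\delta$.

\begin{definition}[Cost and coreset]
A \emph{weighted set} is a finite multiset $P$ with weights $w:P\to(0,\infty)$. Given a loss $f(p,F)\ge0$, the cost of a query $F$ is $\cost(F)=\sum_{p\in P}w(p)f(p,F)$. An \emph{$\eps$-coreset} is a subset of $P$ with new positive weights whose cost lies in $(1\pm\eps)\cost(F)$ for every $F$. In $(j,k)$-projective clustering, a query $F$ is a union of $k$ flats $F_1,\dots,F_k$ of dimension $j$, and $f(p,F)=\dist(p,F)^z$.
\end{definition}

\begin{definition}[Sensitivity]
The \emph{sensitivity} of $p$ is $\sigma(p)=\sup_F w(p)f(p,F)/\cost(F)$, where $0/0=0$. The \emph{total sensitivity} is $\sum_{p\in P}\sigma(p)$.
\end{definition}

We use the sampling theorem of~\cite{BFLSZ16} in the following form; see also~\cite{FSS20}.

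\begin{theorem}[\cite{BFLSZ16,FSS20}]\label{thm:sample}
Let $m(p)\ge\sigma(p)$ be positive numbers with sum $t\ge1$. Suppose that the sets $\{p: w(p)f(p,F)/m(p)\ge r\}$, over all $F$ and $r\geq 0$, have VC-dimension at most $V$, where $V\ge1$. Draw $N\ge c\,t\eps^{-2}(V\log(2t)+\log(1/\beta))$ independent points, where $c$ is an absolute constant, choosing $p$ with probability $m(p)/t$ and giving it weight $w(p)t/(Nm(p))$. With probability at least $1-\beta$ the result is an $\eps$-coreset.
\end{theorem}

\begin{theorem}[Cutting lemma~\cite{CF90,Mat91}]\label{thm:cutting}
For every multiset of $N$ hyperplanes in $\R^D$ and every $r>1$, the space can be covered by $O(r^D)$ closed full-dimensional convex polyhedra, each of whose interiors meets at most $N/r$ of the hyperplanes.
\end{theorem}

\section{Total Sensitivity}\label{sec:upper}
This section proves Theorem~\ref{thm:main}. We identify a linear form on $\R^D$ with its vector of coefficients.

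\begin{definition}[Isolated set]
A finite set $S\subset\R^D$ is \emph{$\gamma$-isolated} if every $p\in S$ has linear forms $\ell_p^1,\dots,\ell_p^k$ such that
\[
\ell_p^i(p)=1\quad\text{for all }i\in[k],\qquad
\min_{i\in[k]}|\ell_p^i(q)|\le\gamma\quad\text{for all }q\in S\setminus\{p\}.
\]
\end{definition}

\begin{theorem}\label{thm:iso}
Let $\gamma_0=2^{-(D+3)kD^2-1}$ and fix $\delta>0$. A $\gamma_0$-isolated set of positive multiples of vectors in $\grid^D$ has size $O(\log^{g+\delta}\Delta)$.
\end{theorem}

We prove this in Sections~\ref{sec:systems}--\ref{sec:isoproof} and pass to coresets in Section~\ref{sec:reduction}.

\subsection{Systems of Linear Forms}\label{sec:systems}
Let $V_s$ be the space of forms that involve only the first $s$ coordinates. The \emph{pivots} of a space $W$ of forms are
\[
J(W)=\{s\in[D]: W\cap V_s\ne W\cap V_{s-1}\}.
\]
They are the positions that occur as the last nonzero coefficient of a form in $W$, and there are $\dim W$ of them. For a nonempty convex set $C=-C$ of forms, put
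\[
\lambda_s(C)=\log\sup\{\phi_s:\phi\in C\cap V_s\}\in[-\infty,\infty].
\]
A \emph{body} in $W$ is a compact convex set $C=-C\subset W$ with nonempty interior in $W$. We measure it by $\nu(C)=\sum_{s\in J(W)}\lambda_s(C)$, which plays the role of the logarithm of its volume. Let $c_0=\log(D\cdot D!\cdot2^{D^2})$.

\begin{lemma}\label{lem:basis}
Let $C$ be a body in $W$. For $s\in J(W)$, choose $b_s\in C\cap V_s$ with $s$-th coefficient $e^{\lambda_s(C)}$.
\begin{enumerate}
\item[(i)] Every $\phi\in C$ equals $\sum_s\alpha_sb_s$ with $|\alpha_s|\le2^D$.
\item[(ii)] If $C'\supseteq C$ is a body in $W$, then $C'\subseteq e^{\nu(C')-\nu(C)+c_0}\,C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be the largest pivot. Some $\alpha_s\in[-1,1]$ gives $\phi-\alpha_sb_s\in2C\cap V_{s-1}$. Continuing down the pivots gives coefficients bounded by $1,2,4,\dots$, which proves (i).

For (ii), take determinants in the coordinates $J(W)$. The basis $(b_s)$ is triangular, with determinant $e^{\nu(C)}$. By (i) applied to $C'$, any $\dim W$ forms in $C'$ have determinant at most $D!\,2^{D^2}e^{\nu(C')}$ in absolute value. By Cramer's rule, the coefficients of a form of $C'$ in the basis $(b_s)$ are at most $D!\,2^{D^2}e^{\nu(C')-\nu(C)}$ in absolute value. There are at most $D$ of them.
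\end{proof}

\begin{definition}[System]
Let $0<\gamma\le\frac12$. A \emph{$\gamma$-system} consists of a nonempty finite set $U\subset\R^D$ of vectors with nonzero first coordinate, spaces $W_1,\dots,W_k$, and forms $\ell_p^i\in W_i$ for $p\in U$ and $i\in[k]$, such that
\[
|\ell_p^i(p)|\ge1-\gamma\quad\text{for all }p,i,\qquad
\min_i|\ell_p^i(q)|\le\gamma\quad\text{for all }p\ne q.
\]
We call $i\in[k]$ a \emph{color}, and write $J_i=J(W_i)$ and $\nu_i=\sum_{s\in J_i}\lambda_s$. Each $J_i$ is nonempty. The \emph{complexity} of the system is $\sum_i\sum_{s\in J_i}s\le kD^2$.
\end{definition}

For a nonempty $u\subseteq U$, we compare the forms that are small on $u$ with the forms that belong to the members of $u$:
\begin{gather*}
E(u)=\{\phi:|\phi(q)|\le6\gamma\text{ for all }q\in u\},\qquad \kappa_s(u)=\lambda_s(E(u)),\\
E_i(u)=E(u)\cap W_i,\qquad \Gamma_i(u)=\conv\{\pm\ell_p^i:p\in u\}.
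\end{gather*}
Passing to a subset of $u$ enlarges $E_i$ and shrinks $\Gamma_i$. The $D$ numbers $\kappa_s(u)$ do not depend on the color. This is how the dimension will enter the final bound.

\begin{definition}[Rigid set]
A set $u$ is \emph{rigid} if, for every color $i$,
\[
\text{(R1)}\quad E_i(u)\subseteq\Gamma_i(u),\qquad\qquad
\text{(R2)}\quad \kappa_s(u)\le\lambda_s(\Gamma_i(u))\ \text{ for all }s\in J_i.
\]
\end{definition}

Under (R1), both $E_i(u)$ and $\Gamma_i(u)$ are bodies in $W_i$. On a set that is not rigid, the system can be simplified.

\begin{lemma}\label{lem:simplify}
Suppose that $u$ is not rigid and that $\gamma'=2^{D+3}\gamma\le\frac12$. Then $u$ carries a $\gamma'$-system of smaller complexity, in which each value $\ell_p^i(q)$ with $p,q\in u$ has changed by at most $6\cdot2^D\gamma$.
\end{lemma}

\begin{proof}
Suppose that (R1) fails for color $i$, and take $\phi\in E_i(u)\setminus\Gamma_i(u)$. By separation, there is a linear functional $y$ on $W_i$ with $y(\phi)=1$ and $|y|\le1$ on $\Gamma_i(u)$. Replace each $\ell_p^i$ by $\ell_p^i-y(\ell_p^i)\phi$, and replace $W_i$ by $\ker y$. Values on $u$ change by at most $6\gamma$, and $J_i$ loses an element.

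Otherwise (R1) holds, and (R2) fails for some $i$ and $s$. Let $(b_t)_{t\in J_i}$ be the basis of Lemma~\ref{lem:basis} for $\Gamma_i(u)$. There is a form $\phi\in E(u)\cap V_s$ with the same $s$-th coefficient as $b_s$. In the expansion of each $\ell_p^i$, replace $b_s$ by $b_s-\phi\in V_{s-1}$. By Lemma~\ref{lem:basis}(i), values on $u$ change by at most $2^D\cdot6\gamma$. Let the new $W_i$ be spanned by $b_s-\phi$ and the $b_t$ with $t\ne s$. Its pivots are $J_i\setminus\{s\}$ and at most one more position, which is smaller than $s$.

In both cases the complexity drops, and $\gamma+6\cdot2^D\gamma\le\gamma'$.
\end{proof}

We say that $v$ \emph{covers} $u$ in color $i$ if $|\ell_p^i(q)|\le2\gamma$ for all $p\in v$ and $q\in u$. Equivalently,
\begin{equation}\label{eq:cover}
\Gamma_i(v)\subseteq\tfrac13E_i(u).
\end{equation}
The next lemma is a weak form of the regularity lemma for semi-algebraic relations~\cite{APPRS05,FPS16}.

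\begin{lemma}\label{lem:regular}
For every $\beta\in(0,1)$ there is $K_0=K_0(\beta,D,k)$ such that the set $U$ of any system can be partitioned into at most $K_0$ parts with the following property. For all but $\beta|U|^2$ ordered pairs $p\ne q$, the part of $p$ covers the part of $q$ in some color.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:cutting} with $r=2k/\beta$ to the $2k|U|$ hyperplanes $\{\ell_p^i=\pm2\gamma\}$, and assign each vector to one polyhedron that contains it. Classify $p$ by its polyhedron and by the set of pairs $(i,Q)$ such that $|\ell_p^i|\le2\gamma$ on the whole polyhedron $Q$. The number of classes is bounded in terms of $\beta,D,k$.

Fix $q$, with polyhedron $Q$. For all but $\beta|U|$ choices of $p\ne q$, none of the hyperplanes of $p$ meets the interior of $Q$. For such a $p$, some color has $|\ell_p^i(q)|\le\gamma$, and hence $|\ell_p^i|\le2\gamma$ on $Q$. The same holds for every vector in the class of $p$, while the class of $q$ lies in $Q$.
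\end{proof}

\subsection{Zooming In}\label{sec:zoom}
Fix $\delta>0$ and constants
\[
\tfrac12=\theta_0>\eta_0>\theta_1>\eta_1>\dots>\theta_{2k}>\eta_{2k}>\theta_{2k+1}=\beta>0.
\]
Each constant after $\theta_0$ is sufficiently small in terms of $j,k,\delta$ and the constants to its left, and each $1/\eta_r$ is an integer. After these choices, put
\[
K=K_0(\beta,D,k)/\eta_{2k},\qquad \rho=\beta/K^{k+1}.
\]

\begin{definition}[Widths]\label{def:width}
A system \emph{has widths} $h=(h_0,\dots,h_k)\in[1,\infty)^{k+1}$ if the following hold. The numbers $\log|q_1|$, for $q\in U$, lie in an interval of length $h_0$. For each color $i$, there are a real number $a_i$ and a partition of $U$ into at most $K$ \emph{$i$-cells}, such that every $i$-cell $u$ satisfies
\begin{equation}\label{eq:width}
\Gamma_i(u)\subseteq e^{h_i}E_i(u),\qquad
\nu_i(E_i(u))\ge a_i,\qquad
\nu_i(\Gamma_i(u))\le a_i+h_i.
\end{equation}
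\end{definition}

Here $\nu_i(E_i(u))\in(-\infty,\infty]$ and $\nu_i(\Gamma_i(u))\in[-\infty,\infty)$. Condition~\eqref{eq:width} passes to nonempty subsets of a cell. We also note that
\begin{equation}\label{eq:onecell}
\text{if $H\ge1$ and $|\ell_p^i(q)|\le6\gamma e^H$ for all $p,q\in U$, then one can take $h_i=DH$.}
\end{equation}
Indeed, $\Gamma_i(U)\subseteq e^HE_i(U)$, so there is a real $a_i$ with $\nu_i(\Gamma_i(U))-DH\le a_i\le\nu_i(E_i(U))$, and $U$ serves as a single cell.

Define the potential
\[
\Psi(h)=\Phi(h)\,(h_1\cdots h_k)^\delta,\qquad
\Phi(h)=\begin{cases}
h_2\cdots h_k&\text{if }k\le j+1,\\[2pt]
h_0^{1/j}\,(h_1\cdots h_k)^{1-1/j}&\text{if }k>j+1.
\end{cases}
\]
In both cases $\Phi$ has total degree $g$.

\begin{lemma}\label{lem:zoom}
Suppose that a system has widths $h$, that $|U|\ge1/\rho$, and that every subset of size at least $\rho|U|$ is rigid. Then its restriction to some $U'\subseteq U$ has widths $h'$ with
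\[
\frac{|U'|}{\Psi(h')}\ge\frac{2|U|}{\Psi(h)}.
\]
\end{lemma}

\begin{proof}
The \emph{mass} of a set $X\subseteq U$ is $\mu(X)=|X|/|U|$, and the mass of a set of ordered pairs is its size divided by $|U|^2$. Put $c_1=D(1+c_0)+1$ and $c_2=c_1+2$.

\medskip\noindent\textbf{Step 1: parts and their intervals.}
Take the partition of Lemma~\ref{lem:regular}. Refine it, into at most $K$ parts, so that $\log|q_1|$ varies by at most $\eta_{2k}h_0$ on each part. The cells of the $k$ colors cut the parts into at most $K^{k+1}$ \emph{pieces} in all. Delete every piece of mass less than $\rho$. This deletes mass at most $\beta$. From now on, a \emph{part} means the nonempty remainder of a part. Every nonempty union of remaining pieces is rigid. Among the remaining pairs $(p,q)$, including those with $p=q$, the pairs for which the part of $p$ does not cover the part of $q$ in any color have mass at most $\beta+1/|U|\le2\beta$.

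For a part $u$, define
\[
I_i(u)=\big[\nu_i(E_i(u)),\ \nu_i(\Gamma_i(u))+1\big],\qquad
x_i(u)=\sum_{s\in J_i}\kappa_s(u).
\]
By rigidity,
\begin{equation}\label{eq:sandwich}
\lambda_s(E_i(u))\le\kappa_s(u)\le\lambda_s(\Gamma_i(u))\qquad(s\in J_i).
\end{equation}
So $I_i(u)$ contains $x_i(u)$ and has length at least $1$. If the part $v$ covers the part $u$ in color $i$, then \eqref{eq:cover}, \eqref{eq:sandwich} and $\log3>1$ give
\begin{equation}\label{eq:order}
I_i(v)\text{ lies strictly to the left of }I_i(u),\qquad
\kappa_s(v)<\kappa_s(u)-1\quad(s\in J_i).
\end{equation}

\medskip\noindent\textbf{Step 2: choosing the active colors.}
Let $X$ be a nonempty union of parts. Call color $i$ \emph{bounded} on $X$ if $\Gamma_i(X)\subseteq e^{h_i+c_0}E_i(X)$. Call it \emph{idle} on $X$ if no part in $X$ covers a part in $X$ in color $i$. These $2k$ properties pass to smaller unions of parts.

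We claim that color $i$ is bounded on any nonempty union $X$ of parts that a single part $v$ covers in color $i$. Take a piece $v'$ of $v$ and put $C=\Gamma_i(v')$. For every piece $u'$ in $X$, covering and rigidity give $C\subseteq E_i(u')\subseteq\Gamma_i(u')$. Each piece lies in an $i$-cell, so
\[
\nu_i(C)\ge\nu_i(E_i(v'))\ge a_i,\qquad \nu_i(\Gamma_i(u'))\le a_i+h_i.
\]
Lemma~\ref{lem:basis}(ii) gives $\Gamma_i(u')\subseteq e^{h_i+c_0}C$. Now $\Gamma_i(X)$ is the convex hull of the sets $\Gamma_i(u')$, and $E_i(X)$ is the intersection of the sets $E_i(u')$. Thus $\Gamma_i(X)\subseteq e^{h_i+c_0}C\subseteq e^{h_i+c_0}E_i(X)$, as claimed.

Let $r\in\{0,\dots,2k\}$ be largest such that some union $X$ of parts has mass at least $\theta_r$ and has at least $r$ of the $2k$ properties. The value $r=0$ qualifies. Fix this $X$, and write
\[
\theta=\theta_r,\qquad\eta=\eta_r,\qquad\zeta=\theta_{r+1}\ge\beta.
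\]
By maximality,
\begin{equation}\label{eq:max}
\text{a union of parts in $X$ with a property that $X$ lacks has mass less than $\zeta$.}
\end{equation}
Let $A$ be the set of colors that are bounded and not idle on $X$. Call $(p,q)\in X\times X$ \emph{bad} if the part of $p$ does not cover the part of $q$ in any color of $A$. An idle color covers no pairs. In a color that is not bounded, each part covers parts of $X$ of total mass less than $\zeta$, by the claim and~\eqref{eq:max}. Therefore
\begin{equation}\label{eq:bad}
\text{the bad pairs have mass at most }2\beta+k\zeta\le(k+2)\zeta.
\end{equation}
Since $(k+2)\zeta<\theta^2$, the set $A$ is not empty.

\medskip\noindent\textbf{Step 3: most intervals are short.}
Let $i\in A$. For every part $u\subseteq X$,
\[
E_i(X)\subseteq E_i(u)\subseteq\Gamma_i(u)\subseteq e^{h_i+c_0}E_i(X).
\]
So for each $s\in J_i$, the three numbers in~\eqref{eq:sandwich} lie in an interval of length $h_i+c_0$ that does not depend on $u$. Consequently, all the $I_i(u)$ lie in one interval of length $c_1h_i$.

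By~\eqref{eq:order}, color $i$ is idle on the union of the parts $u\subseteq X$ whose interval $I_i(u)$ contains a given real number. By~\eqref{eq:max}, this union has mass less than $\zeta$. Integrating over the real number gives
\[
\sum_{u\subseteq X}\mu(u)\,|I_i(u)|\le c_1\zeta h_i.
\]
Remove from $X$ the parts with $|I_i(u)|>\eta h_i$ for some $i\in A$. Their mass is at most $kc_1\zeta/\eta\le\theta/2$, so the remainder $Y$ has mass at least $\theta/2$. As the intervals have length at least $1$, it also follows that $\eta h_i\ge1$ for $i\in A$.

\medskip\noindent\textbf{Step 4: a heavy box.}
Put $J=\bigcup_{i\in A}J_i$. We give each part $u\subseteq Y$ a vector of $m$ coordinates.
\begin{enumerate}
\item[(a)] If $k\le j+1$ or $|A|\le j$, use $(x_i(u))_{i\in A}$, so that $m=|A|$.
\item[(b)] Otherwise use $(\kappa_s(u))_{s\in J}$, so that $m=|J|\le j+1$.
\end{enumerate}
In both cases, by~\eqref{eq:order}, a pair $(p,q)$ is bad if the part of $p$ exceeds the part of $q$ in every coordinate.

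Split the range of each coordinate on $Y$ into $1/\eta$ disjoint intervals of equal length. (If a coordinate is constant, put all parts in its first interval.) The resulting grid of boxes is the union of at most $m\eta^{1-m}$ diagonals, in each of which consecutive indices differ by $(1,\dots,1)$. Some diagonal has mass $M\ge\theta\eta^{m-1}/(2m)$. Suppose that every box on it has mass less than $M/2$. Then the pairs $(p,q)$ on this diagonal with $p$ in a later box than $q$ have mass at least $M^2/4$. They are all bad, which contradicts~\eqref{eq:bad} because $\zeta$ is small in terms of $\theta$ and $\eta$. Hence the parts in some box have a union $U'$ with
\begin{equation}\label{eq:heavy}
\mu(U')\ge\frac{\theta\,\eta^{m-1}}{4m}.
\end{equation}

\medskip\noindent\textbf{Step 5: the new widths.}
For $i\in A$, the number $x_i(u)$ varies by at most $c_1\eta h_i$ over the parts in $U'$. In case (a) this is immediate. In case (b) it holds because each $\kappa_s$ with $s\in J_i$ varies by at most $\eta(h_i+c_0)$. Each $I_i(u)$ contains $x_i(u)$ and has length at most $\eta h_i$, so these intervals lie in one interval of length $c_2\eta h_i$. Moreover, Lemma~\ref{lem:basis}(ii) gives $\Gamma_i(u)\subseteq e^{\eta h_i+c_0}E_i(u)$, and $\eta h_i+c_0\le c_2\eta h_i$. Taking the at most $K$ parts in $U'$ as the new $i$-cells, we may set
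\[
h_i'=c_2\eta h_i\ge1\qquad(i\in A).
\]
For the other colors we restrict the old cells to $U'$ and keep $h_i'=h_i$.

Suppose that we are in case (b) and $1\in J$. We have $\kappa_1(u)=\log(6\gamma)-\max_{q\in u}\log|q_1|$, so $\kappa_1$ varies by at most $h_0$ on $X$, and by at most $\eta h_0$ on $U'$. By the refinement in Step~1, $\log|q_1|$ then varies by at most $2\eta h_0$ on $U'$. We set $h_0'=c_2\eta h_0$, and check that this is at least $1$. Take $i\in A$ with $1\in J_i$, and cover the range of $\kappa_1$ by at most $2h_0$ unit intervals. By~\eqref{eq:order}, color $i$ is idle on the parts that fall in any one of them. So~\eqref{eq:max} gives $\theta\le2h_0\zeta$, and $\eta h_0\ge\eta\theta/(2\zeta)\ge1$. In all other cases we keep $h_0'=h_0$.

\medskip\noindent\textbf{Step 6: the potential.}
We have $\Phi(h')=(c_2\eta)^\chi\,\Phi(h)$ for an exponent $\chi$, and we claim that $\chi\ge m-1$.
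\begin{itemize}
\item If $k\le j+1$, then $\chi=|A\setminus\{1\}|\ge m-1$.
\item If $k>j+1$ and $m=|A|\le j$, then $\chi=m(1-1/j)\ge m-1$.
\item In case (b) with $1\notin J$, we have $m\le j$ and $\chi\ge(j+1)(1-1/j)=j-1/j\ge m-1$.
\item In case (b) with $1\in J$, the width $h_0$ contributes another $1/j$, so $\chi\ge j\ge m-1$.
\end{itemize}
Since $c_2\eta\le1$ and $A\ne\emptyset$, we obtain $\Psi(h')\le(c_2\eta)^{m-1+\delta}\,\Psi(h)$. Together with~\eqref{eq:heavy}, this gives
\[
\frac{|U'|}{\Psi(h')}\ge\frac{\theta}{4m\,c_2^{\,m-1+\delta}\,\eta^\delta}\cdot\frac{|U|}{\Psi(h)}.
\]
The first factor on the right is at least $2$, because $m\le\max\{k,D\}$ and $\eta$ is small in terms of $\theta$.
\end{proof}

\subsection{The Size of Isolated Sets}\label{sec:isoproof}
The integer grid is needed only to bound the initial widths.

\begin{lemma}\label{lem:start}
Let $S$ be a nonempty set as in Theorem~\ref{thm:iso}. After a permutation of the coordinates and a common rescaling, some subset of size $\Omega(|S|)$ carries a $\gamma_0$-system whose widths are all $O(\log\Delta)$.
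\end{lemma}

\begin{proof}
Write $p=\omega_p\hat p$ with $\omega_p>0$ and $\hat p\in\grid^D$, and put $R=D\cdot D!\,\Delta^D$. Form a sequence in $S$ greedily. Start with a vector of largest multiplier, and follow each term $p$ by a vector of largest multiplier below $\omega_p/R$, as long as there is one.

Fix a term $p$ and a color $i$, and let $Z$ be the set of earlier terms $q$ with $|\ell_p^i(q)|\le\gamma_0$. Suppose that $p$ lies in the span of $Z$. By Cramer's rule, $\hat p$ is a combination of at most $D$ vectors $\hat q$, $q\in Z$, with coefficients of magnitude at most $D!\,\Delta^D$. As $\omega_p/\omega_q<1/R$, this gives $1=\ell_p^i(p)\le\gamma_0$, which is false. So some linear form vanishes on $Z$ but not at $p$. The product of these forms over the $k$ colors vanishes at all earlier terms but not at $p$. The products obtained for the different terms are therefore linearly independent homogeneous polynomials of degree $k$, and the sequence has at most $D^k$ terms.

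Every multiplier lies in $[\omega_p/R,\omega_p]$ for some term $p$, and every vector of $S$ is nonzero. After rescaling and permuting, we thus find $U\subseteq S$ of size at least $|S|/D^{k+1}$ on which $1\le\omega_q\le R$ and $\hat q_1\ne0$. In particular $0\le\log|q_1|\le\log(R\Delta)$.

Finally, for each $p\in U$ and each $i$, consider the constraints $\ell(\hat p)=1/\omega_p$ and $|\ell(\hat q)|\le\gamma_0/\omega_q$, the latter for those $q\in U$ with $|\ell_p^i(q)|\le\gamma_0$. They are satisfied by $\ell_p^i$. Their coefficients are integers of magnitude at most $\Delta$, and their right-hand sides have magnitude at most $1$. A basic solution of the equations defining a minimal face of this polyhedron has entries of magnitude at most $D!\,\Delta^D$. Replace $\ell_p^i$ by it. Now $|\ell_p^i(q)|\le\Delta^{O(1)}$ for all $p,q\in U$. Let every $W_i$ be the space of all forms, and apply~\eqref{eq:onecell}.
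\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Start with the system of Lemma~\ref{lem:start}. While $|U|\ge1/\rho$, make one of two moves.

If every subset of size at least $\rho|U|$ is rigid, apply Lemma~\ref{lem:zoom}. The ratio $|U|/\Psi(h)$ at least doubles.

Otherwise, apply Lemma~\ref{lem:simplify} to a set $u$ of size at least $\rho|U|$ that is not rigid. Then pass to a subset of $u$ of size at least $|u|/K^k$ that lies in a single old $i$-cell for every $i$. On this subset, by~\eqref{eq:width}, the new forms satisfy
\[
|\ell_p^i(q)|\le6\gamma e^{h_i}+6\cdot2^D\gamma\le6\gamma'e^{h_i}.
\]
By~\eqref{eq:onecell}, the new system has widths $(h_0,Dh_1,\dots,Dh_k)$. The ratio $|U|/\Psi(h)$ falls by at most a constant factor.

The second move lowers the complexity, so it occurs at most $kD^2$ times, and the choice of $\gamma_0$ keeps $\gamma\le\frac12$ throughout. The ratio never exceeds $|S|$, because $\Psi\ge1$. So the first move also occurs only finitely often. At the end the ratio is less than $1/\rho$, and hence it was $O(1)$ at the start. This gives $|S|=O(\log^{g+k\delta}\Delta)$. It remains to replace $\delta$ by $\delta/k$.
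\end{proof}

\subsection{Reduction to $\eps$-Coresets}\label{sec:reduction}
We first turn Theorem~\ref{thm:iso} into a bound on total sensitivity. The known reduction from coresets for the maximum distance~\cite{VX12a} loses a factor $\log n$. We avoid the loss by absorbing the weights into the lengths of the vectors.

\begin{theorem}\label{thm:seminorm}
Let a query be any $k$-tuple of seminorms $N_1,\dots,N_k$ on $\R^D$, with loss $\min_iN_i(p)^z$. Then every weighted set in $\grid^D$ has total sensitivity $O(\log^{g+\delta}\Delta)$.
\end{theorem}

\begin{proof}
Discard the points of sensitivity zero. For each remaining $p$, choose and rescale a query so that its loss $f_p$ satisfies
\[
\sum_qw(q)f_p(q)=1,\qquad \sigma_p:=w(p)f_p(p)\ge\sigma(p)/2.
\]
Put $\tilde p=(w(p)/\sigma_p)^{1/z}p$, so that $f_p(\tilde p)=1$. Select each $p$ independently with probability $\tau\sigma_p$, where $\tau=\gamma_0^z/2$. The sum of $f_p(\tilde q)$ over the selected $q\ne p$ has expectation
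\[
\sum_{q\ne p}\tau\sigma_q\cdot\frac{w(q)f_p(q)}{\sigma_q}\le\tau.
\]
It is thus at most $\gamma_0^z$ with probability at least $\frac12$, independently of whether $p$ is selected. Let $S$ consist of the vectors $\tilde p$ for which both events occur. For some outcome, $|S|\ge\frac\tau4\sum_p\sigma(p)$.

Let $\tilde p\in S$, and let $N_1,\dots,N_k$ be its query. Then $N_i(\tilde p)\ge1$ for all $i$. By the Hahn--Banach theorem there is a linear form $\ell^i$ with $\ell^i(\tilde p)=1$ and $|\ell^i|\le N_i/N_i(\tilde p)\le N_i$. So $S$ is $\gamma_0$-isolated, and Theorem~\ref{thm:iso} applies.
\end{proof}

Following Varadarajan and Xiao~\cite{VX12b}, we next project the input onto an approximate solution. To keep the coordinates integral, we use flats spanned by input points. The rotation argument in the next lemma is standard; see~\cite{SV12}.

\begin{lemma}\label{lem:span}
For every nonempty finite $P\subset\R^d$ and every flat $F$ of dimension $j$, some flat $G$ spanned by at most $j+1$ points of $P$ satisfies $\dist(p,G)\le2^{j+1}\dist(p,F)$ for all $p\in P$.
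\end{lemma}

\begin{proof}
Translate $F$ to pass through the point of $P$ nearest to it, and take that point as the origin. Distances at most double. We show by induction on $j$ that a linear subspace $F$ of dimension $j$ can be replaced by the span of at most $j$ points, at the price of a factor $2^j$. This is trivial if $j=0$ or if all points are zero. Otherwise, let $v$ be a nonzero point making the smallest angle $\psi$ with $F$. Choose $F_0\subset F$ of dimension $j-1$ orthogonal to $v$, and put $F'=F_0+\R v$. Every $x\in F$ has $\dist(x,F')\le\|x\|\sin\psi$, so
\[
\dist(p,F')\le\dist(p,F)+\|p\|\sin\psi\le2\dist(p,F).
\]
Now project onto $v^\perp$ and apply the induction hypothesis to $F_0$.
\end{proof}

The coreset is constructed as follows, with $\alpha=2^{(j+1)z}$.
\begin{enumerate}
\item Find the cheapest union $G$ of $k$ flats $G_1,\dots,G_k$, each spanned by at most $j+1$ input points. Assign each $p$ to a nearest $G_a$, and let $p'$ be its projection there.
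\item Let $G_a$ be spanned by the input points $o,o+v_1,\dots,o+v_j$, with repetitions allowed. Map each $p$ assigned to $G_a$ to
\[
\hat p=(1,\langle p-o,v_1\rangle,\dots,\langle p-o,v_j\rangle)\in\mathbb Z^D.
\]
Let $\hat\sigma(p)$ be the sensitivity of $\hat p$, for the queries of Theorem~\ref{thm:seminorm}, among the weighted images of the points assigned to $G_a$.
\item Sample as in Theorem~\ref{thm:sample}, using
\begin{equation}\label{eq:m}
m(p)=2^z\alpha\,\frac{w(p)\|p-p'\|^z}{\cost(G)}+4^z(\alpha+1)\,\hat\sigma(p).
\end{equation}
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be a query. Lemma~\ref{lem:span} gives $\cost(G)\le\alpha\cost(F)$. Since $(x+y)^z\le2^z(x^z+y^z)$ for $x,y\ge0$,
\[
\sum_qw(q)\dist(q',F)^z\le2^z(\alpha+1)\cost(F).
\]
For the points assigned to one flat $G_a$, the projection $p'$ is a linear function of $\hat p$. As $\hat p_1=1$, the distance $\dist(p',F_i)$ is the Euclidean norm of a linear function of $\hat p$, and so is a seminorm of $\hat p$. Therefore
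\[
w(p)\dist(p,F)^z\le2^zw(p)\|p-p'\|^z+2^z\hat\sigma(p)\sum_qw(q)\dist(q',F)^z\le m(p)\cost(F).
\]
Thus $m(p)\ge\sigma(p)$. The entries of $\hat p$ have magnitude at most $4d\Delta^2$. Applying Theorem~\ref{thm:seminorm} to each of the $k$ classes gives $t=\sum_pm(p)=O(\log^{g+\delta}(d\Delta))$.

A point $p$ belongs to a range of Theorem~\ref{thm:sample} exactly when $\dist(p,F_i)^2\ge r^{2/z}(m(p)/w(p))^{2/z}$ for all $i$. These are $k$ polynomial inequalities of bounded degree in $O(d)$ parameters, namely $r^{2/z}$ and an offset and an orthonormal basis for each flat. By Warren's bound on sign patterns~\cite{War68}, the VC-dimension is $O(d)$. So $O(d\eps^{-2}t\log(2t))$ samples suffice. The factor $\log(2t)$ is absorbed by starting with $\delta/2$ in place of $\delta$.
\end{proof}

\section{Applications}\label{sec:app}
In this section $L=\log(d\Delta)$. Theorem~\ref{thm:main} allows arbitrary weights and returns a subset of the input, so it can be applied to its own output. This leads to a fast algorithm.

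\begin{theorem}\label{thm:stream}
Let $z\in\{1,2\}$. With probability at least $\frac23$, a coreset of the size given in Theorem~\ref{thm:main} can be computed in one pass over $n$ points. The algorithm stores $O(d\eps^{-2}L^{g+\delta}\log^4n)$ input points at a time and uses $n\,(dL\eps^{-1}\log n)^{O(1)}$ arithmetic operations.
\end{theorem}

\begin{proof}
We first check that the construction takes polynomial time on $N$ points. Step~1 is an exhaustive search. In Step~2, the Hahn--Banach argument of Theorem~\ref{thm:seminorm} shows that
\[
\frac{w(p)}{\hat\sigma(p)}=\min\Big\{\sum_qw(q)\min_i|\ell^i(\hat q)|^z:\ \ell^1(\hat p)=\dots=\ell^k(\hat p)=1\Big\},
\]
where $q$ ranges over the class of $p$. The hyperplanes $\ell^i(\hat q)=\pm\ell^{i'}(\hat q)$ divide $\R^{kD}$ into $N^{O(1)}$ faces, and each face fixes an assignment of the points to minimizing forms. For each assignment we solve a least-squares or least-absolute-deviations problem in constant dimension, and we keep the smallest value.

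Now use merge-and-reduce~\cite{HM04}, with accuracy $\Theta(\eps/\log n)$ and failure probability $O(1/n)$ in each reduction. There are $O(\log n)$ buffers, each of size $O(d\eps^{-2}L^{g+\delta}\log^3n)$. One last reduction, with accuracy $\eps/3$, gives the output.
\end{proof}

For squared distances, the dimension reduction of Feldman, Schmidt and Sohler~\cite{FSS20} removes the factor $d$ if the summary need not be a subset of the input. We regard $\R^d$ as a coordinate hyperplane of $\R^{d+1}$.

\begin{theorem}\label{thm:dimfree}
Let $z=2$. For every weighted set in $\grid^d$ there is a weighted set of $O(\eps^{-4}L^{g+\delta})$ points in $\R^{d+1}$ whose cost lies in $(1\pm\eps)\cost(F)$ for every query $F\subset\R^d$.
\end{theorem}

\begin{proof}
Let $\Pi$ project onto the top $O(\eps^{-2})$ right singular vectors of the matrix with rows $\sqrt{w(p)}\,p$. Put $r_p=\|p-\Pi p\|$ and $p^*=(\Pi p,r_p)$. It is shown in~\cite{FSS20} that
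\[
\sum_pw(p)\dist(p^*,F)^2\in(1\pm\eps/3)\sum_pw(p)\dist(p,F)^2
\]
for every nonempty closed set $F$ contained in a linear subspace of $\R^d$ of dimension at most $k(j+1)$. This includes every query. We have $r_p^2\le\dist(p^*,F)^2\le2\dist(p,F)^2+3r_p^2$. So the sensitivity of $p^*$ is at most $4m(p)+3w(p)r_p^2/\sum_qw(q)r_q^2$, with $m$ as in~\eqref{eq:m}. On the image of $\Pi$, the squared distance from $x$ to a $j$-flat is $\|x\|^2$, minus $j$ squares of linear forms, plus an affine function. It has $O(\eps^{-2})$ parameters, so the VC-dimension is $O(\eps^{-2})$. Apply Theorem~\ref{thm:sample} to the points $p^*$.
\end{proof}

Feldman, Kfir and Wu~\cite{FKW19} obtained coresets for Gaussian mixtures of arbitrary shape by a reduction to projective clustering, with an exponent that depends on $d$ and $k$. Theorem~\ref{thm:seminorm} gives an exponent of at most $k-1$ in every dimension.

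\begin{theorem}\label{thm:gmm}
Fix $d\ge1$ and $\xi>0$. Let the queries be mixtures of $k$ Gaussians in $\R^d$ whose covariances satisfy $\det(2\pi\Sigma_i)\ge e^\xi$, and let the loss be the negative log-likelihood. Every weighted set in $\grid^d$ has an $\eps$-coreset of size $O(\eps^{-2}\log^{g(d,k)+\delta}\Delta)$, where the constant depends on $d,k,\xi,\delta$.
\end{theorem}

\begin{proof}
The density at $p$ has the form $\sum_i\exp(-N_i(1,p)^2)$, where each $N_i$ is a seminorm on $\R^{d+1}$; components of weight zero are omitted. Put $M=\min_iN_i(1,p)^2$. The loss $f$ satisfies $M-\log k\le f\le M$ and $f\ge\xi/2$. Hence $f\le M\le(1+2\xi^{-1}\log k)f$, and the sensitivities are at most a constant times those of Theorem~\ref{thm:seminorm} with $j=d$ and $z=2$. The ranges of Theorem~\ref{thm:sample} are defined by a fixed formula in arithmetic operations and exponentials, so their VC-dimension is bounded in terms of $d$ and $k$~\cite{KM97}. Apply Theorem~\ref{thm:sample}.
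\end{proof}

\section{Lower Bounds}\label{sec:lower}
We prove Theorem~\ref{thm:lower} by constructing large isolated sets. As in the examples of~\cite{Har04,VX12b}, the coordinates are geometrically spaced. The first lemma turns an isolated set into a clustering instance.

\begin{lemma}\label{lem:instance}
Let $S$ be a nonempty $\gamma$-isolated set of integer vectors in $[0,\sqrt\Delta]^D$ whose first coordinates are powers of one integer $B\ge2$. Suppose that $20|S|\gamma^z\le1$. Then there is a multiset of $\Delta^{\Theta(1)}$ points in $\{0,\dots,\Delta\}^{j+1}$ with total sensitivity $\Omega(|S|)$, for which every $\frac12$-coreset has at least $|S|$ points.
\end{lemma}

\begin{proof}
Let $R$ be the largest first coordinate, and put $x(p)=(R/p_1)(p_2,\dots,p_D)\in\{0,\dots,\Delta\}^j$. Place $w(p)=\lceil\Delta p_1^z\rceil$ points at the location $(x(p),0)$. The locations are distinct, since no two vectors of $S$ are parallel.

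Fix $p\in S$, and let $\phi_i(x)=\ell_p^i(1,x/R)$, so that $\ell_p^i(q)=q_1\phi_i(x(q))$. For small $\tau>0$, the distance from $(x,0)$ to the $j$-flat
\[
\big\{(x,y)\in\R^j\times\R:\ \tau\phi_i(x)+\sqrt{1-\tau^2\|\nabla\phi_i\|^2}\;y=0\big\}
\]
is $\tau|\phi_i(x)|$. Let $F_p$ be the union of these $k$ flats, with a common $\tau$. Under $F_p$, the cost of the location of $q$ is between one and two times $\Delta\tau^z\min_i|\ell_p^i(q)|^z$. If $C_p$ is the cost of the location of $p$, then all other locations together cost at most $2|S|\gamma^zC_p\le C_p/10$. So the sensitivities at each location sum to at least $10/11$.

Consider a $\frac12$-coreset. The query $F_q$ shows that its weight at the location of $q$ is at most $\frac32\cdot\frac{11}{10}w(q)\le2w(q)$. If it misses the location of $p$, its cost under $F_p$ is therefore at most $C_p/5$. This is less than half of the true cost.
\end{proof}

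The instance can be embedded in any dimension $d\ge j+1$, with the same queries. We take
\[
B=\big\lceil(\log\Delta)^{(k+1)/z}\big\rceil.
\]
Our sets will be $(3/B)$-isolated and of size at most $(\log\Delta)^k$, so $20|S|\gamma^z\le1$ holds for large $\Delta$.

Let $\mathcal A_m$ be a largest subset of $[N]^m$ on which the sum of the coordinates is constant. Then $|\mathcal A_m|\ge N^{m-1}/m$. If $a'\ne a$ are in $\mathcal A_m$, then $a_i'<a_i$ for some $i$. In the constructions below, each form is understood to be divided by its value at $p$.

\subsection{Nested Antichains}
\begin{proof}[Proof of Theorem~\ref{thm:lower}, general case]
Let $T=\lceil(k-1)/j\rceil$, so that $\lfloor g\rfloor=k-T$. Write $k=m_1+\dots+m_T$ with $1\le m_1\le j+1$ and $1\le m_t\le j$ for $t\ge2$. Put $N=\lfloor\log\Delta/(4k\log B)\rfloor$ and $M=B^{N+1}$. For $a=(a^1,\dots,a^T)\in\mathcal A_{m_1}\times\dots\times\mathcal A_{m_T}$, define vectors in $\R^D$ by
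\[
y^1=(B^{a^1_1},\dots,B^{a^1_{m_1}},0,\dots,0),\qquad
y^t=(0,B^{a^t_1},\dots,B^{a^t_{m_t}},0,\dots,0)\quad(t\ge2),
\]
and let $p(a)=\sum_tM^{T-t}y^t$. Its entries are nonnegative integers at most $M^T\le B^{2kN}\le\sqrt\Delta$, and the first is a power of $B$.

We give $p(a)$ one form for each pair $(t,i)$ with $i\in[m_t]$. For $t=1$, it is the coordinate $x_i$. For $t\ge2$, put $c=\sum_{t'<t}M^{T-t'}y^{t'}$ and take $x_{i+1}-(c_{i+1}/c_1)x_1$.

Suppose that $b$ agrees with $a$ in the first $t-1$ blocks. If $t\ge2$, then $p(b)_1=c_1$, so the form $(t,i)$ cancels the contribution of these blocks to $p(b)$. The blocks after $t$ contribute between $0$ and $M^{T-t}B^N/(M-1)\le M^{T-t}$. So for every $t\ge1$, the value of the form $(t,i)$ at $p(b)$ is between one and two times $M^{T-t}B^{b^t_i}$.

Given $b\ne a$, let $t$ be the first block in which they differ, and choose $i$ with $b^t_i<a^t_i$. The value of the form $(t,i)$ at $p(b)$ is then at most $2/B$ times its value at $p(a)$. We have constructed a $(2/B)$-isolated set of size $\Omega(N^{k-T})$, and Lemma~\ref{lem:instance} applies.
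\end{proof}

\subsection{A Fractional Exponent}
Above, each form takes part in a single antichain of side about $\log\Delta$. We now let each of five forms take part in two antichains of side about $\sqrt{\log\Delta}$.

\begin{proof}[Proof of Theorem~\ref{thm:lower} for $(j,k)=(3,5)$]
Let $N=\lfloor\sqrt{\log\Delta/(20\log B)}\rfloor$. The vectors are indexed by
\[
a=(a_1,a_2,a_3)\in\mathcal A_3,\qquad b=(b_1,b_2,b_4,b_5)\in\mathcal A_4,\qquad c=(c_3,c_4,c_5)\in\mathcal A_3.
\]
The subscript of an index names the form that is responsible for it. Put
\[
y_1=B^{b_1},\qquad y_2=B^{b_2}(1+B^{c_3-N}),\qquad y_i=B^{Nb_i+c_i-4N^2}\le B^{-2N^2}\quad(i=4,5),
\]
and define
\[
p=\big(B^{3Na_1}y_1,\ \ B^{3Na_2}y_2,\ \ B^{3Na_3}(y_1+y_4),\ \ B^{3Na_3}(y_2+y_5)\big)\in\R^4.
\]
Let $\xi_1,\dots,\xi_4$ be the coordinates divided by $B^{3Na_1},B^{3Na_2},B^{3Na_3},B^{3Na_3}$, respectively. The five forms of $p$ are
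\[
\xi_1,\qquad\xi_2,\qquad B^{-b_2}\xi_4-B^{-b_1}\xi_3,\qquad\xi_3-\xi_1,\qquad\xi_4-\xi_2.
\]
For $i\ne3$, the value of the $i$-th form at $p$ is $y_i$. The value of the third is within $B^{-2N^2}$ of $B^{c_3-N}$, and so lies between $\frac12$ and $\frac32$ times $B^{c_3-N}$.

Let $q$ have different indices $(a',b',c')$. There are three cases.
\begin{itemize}
\item If $a'\ne a$, choose $i\le3$ with $a_i'<a_i$. The $i$-th form has magnitude at most $3B^{-2N}$ at $q$, and at least $B^{-N}$ at $p$.
\item If $a'=a$ and $b'\ne b$, choose $i\in\{1,2,4,5\}$ with $b_i'<b_i$. The value of the $i$-th form at $q$ is the number $y_i'$ that belongs to $q$, and $0<y_i'\le2y_i/B$.
\item If $a'=a$ and $b'=b$, choose $i\in\{3,4,5\}$ with $c_i'<c_i$. The forms of $p$ and $q$ coincide before normalization, and the value of the $i$-th at $q$ is positive and at most $3/B$ times its value at $p$.
\end{itemize}
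So the set is $(3/B)$-isolated, and it has size $\Omega(N^{2+3+2})$. After multiplication by $B^{4N^2}$, the entries are positive integers at most $B^{10N^2}\le\sqrt\Delta$, and the first is a power of $B$. Lemma~\ref{lem:instance} gives the bound $\Omega((\log\Delta/\log\log\Delta)^{7/2})$.
\end{proof}

Together with Theorem~\ref{thm:main}, this places the optimal exponent for five flats of dimension three in the interval $[7/2,11/3]$, which contains no integer.

\end{document}
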